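\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\M{\mathcal M}
\newcommand\ot{\otimes}
\newcommand\id{\mathrm{id}}
\newcommand\can{\mathrm{can}}
\newcommand\Vect{\mathrm{Vec}}
\DeclareMathOperator\Nat{Nat}
\DeclareMathOperator\coend{coend}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\Ind{Ind}

\begin{document}
\title{Hidden symmetries and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A group can be read off from its representations: its elements are the automorphisms of the forgetful functor that respect tensor products. Similarly, a coalgebra over a field $k$ is the object $\coend(\omega)$ which coacts universally on the forgetful functor $\omega$ from its comodules to vector spaces.

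When vector spaces are replaced by another monoidal base category $\A$, the base contributes symmetries of its own, such as the parity automorphism of super vector spaces. Pareigis \cite{Pa} called them hidden symmetries. He isolated them by letting a control category $\C$ act on $\omega:\B\to\A$ and admitting only transformations compatible with this action. For a change of control $\D\to\C$ he constructed a coalgebra morphism into a cosmash product \cite[Corollary 5.5]{Pa},
\begin{equation}\label{f}
f:\coend_\D(\omega)\longrightarrow\coend_\D(\id_\A)\,\#^c\,\coend_\C(\omega).
\end{equation}
His main theorem \cite[Theorem 5.6]{Pa} states that $f$ is an isomorphism when $\A=\C=\D^H$ for a coquasitriangular Hopf algebra $H$ and $\omega$ is the forgetful functor $\A^C\to\A$ of a coalgebra $C$.

We ask which base categories give this decomposition for \emph{all} functors $\omega$. Our answer has four parts.
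\begin{enumerate}
\item[(A)] Let $\A$ be generated under colimits by rigid objects. Then $f$ is an isomorphism for all $\omega$ if and only if it is one for the single functor $\C\to\A$. This is automatic for $\C=\A$. No braiding is needed. The only requirement on $\omega$ is that one of its two coends exists, and then so does the other (Theorem \ref{decomp}).
\item[(B)] For a locally finite abelian braided base with simple unit and enough projectives, the decomposition holds for all $\omega$ \emph{if and only if the base is rigid} (Theorem \ref{main}). For comodules over a coquasitriangular bialgebra with enough projectives it is therefore equivalent to the existence of an antipode.
\item[(C)] For a finite-dimensional coquasitriangular bialgebra, the decomposition for forgetful functors alone already forces an antipode (Theorem \ref{finite}).
\item[(D)] Without projectives (B) is false. There is a commutative bialgebra without antipode whose comodules have no hidden symmetries at all (Theorem \ref{none}).
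\end{enumerate}

The hidden factor $\coend(\id_\A)$ of a rigid base is the coordinate ring of Deligne's fundamental group in the symmetric case \cite{De}, and the Hopf algebra of Majid \cite{Ma1} and Lyubashenko \cite{Ly} in the braided case. The closest relatives of Pareigis's theorem are Majid's bosonization \cite{Ma2} and the computation by Brugui\`eres and Virelizier of the coend of the modules over a Hopf monad \cite{BV}. The controlled factor $\coend_\C(\omega)$ was studied by Lentner and Mombelli \cite{LM} for exact faithful functors between finite categories, using the module coends of \cite{BM}. For tensor functors with a central section see also \cite{BLV} and \cite[Theorem 2.11]{FM}. In (A) the functor need not be monoidal, exact or faithful, and it need not have an adjoint or take rigid values.

These works assume rigidity or a Hopf condition. As far as we know, converses such as (B) and (C) have not been obtained before. Part (B) also yields a converse to the theorem of Majid and Lyubashenko (Corollary \ref{converse}). The idea of producing duals from a braiding is used by Etingof and Penneys \cite{EP}, who assume moderate growth and that the unit is a direct summand of a tensor product. See \cite{Mc} for a criterion for r-categories. We assume neither a growth bound nor any form of weak duality.

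The second section collects the notions we need. The third proves (A) by a short argument modelled on the fundamental theorem of Hopf modules. Most of the work is in the fourth section, which contains the main result (B) and then (C). The Appendix gives (D).

An example shows what can go wrong without duals. Let $\A=\C$ be the category of $\mathbb N$-graded vector spaces, so that $\coend(\id_\A)=\bigoplus_{n\ge0}k$. Let $\omega$ be the inclusion of the spaces that vanish in degree $0$. Then $\coend_\C(\omega)=k$ and $\coend(\omega)=\bigoplus_{n\ge1}k$, so $f$ misses one summand. The projection onto degree $0$ is a hidden endomorphism which $\omega$ cannot see. In the proof of (B) we construct a substitute for this projection in categories that are not semisimple.

\section{Control categories and strong coends}

We suppress all coherence isomorphisms. The unit object is $I$ and braidings are denoted by $\sigma$. Monoidal functors are strong monoidal. Sets of natural transformations are formed in a larger universe where necessary.

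\subsection{$\C$-categories}

\subsubsection{}
Fix monoidal functors $\D\to\C$ and $J:\C\to\A$. As in \cite{Pa}, we call left module categories, module functors and module transformations $\C$-\emph{categories}, $\C$-\emph{functors} and $\C$-\emph{morphisms}. The category $\A$ is a $\C$-category through $J$, and we write $X\ot V$ for $J(X)\ot V$. Every $\C$-monoidal category in the sense of \cite{Pa} is of this form, with $J(X)=X\ot I$.

If $\omega:\B\to\A$ is a $\C$-functor, then so is $\omega\ot V$ for $V\in\A$. The set $\Nat_\C(\omega,\omega')$ consists of the natural transformations with $\varphi_{X\ot P}=1_X\ot\varphi_P$. All these structures restrict to $\D$. If $\D=\{I\}$, we omit the index $\D$.

\begin{defn}
A $\C$-morphism $\mu:\omega\to\omega\ot C$ induces maps
\begin{equation}\label{strong}
\A(C\ot V,W)\longrightarrow\Nat_\C(\omega\ot V,\omega\ot W),\qquad g\longmapsto(1\ot g)(\mu\ot1_V).
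\end{equation}
It is \emph{universal} if these are bijective for $V=I$ and all $W$, and we then write $C=\coend_\C(\omega)$. It is \emph{strong} if they are bijective for all $V$ and $W$.
\end{defn}

The second notion is Schauenburg's \cite[Section 3]{Sch}, with a control category added. If $\mu$ is universal, then $C$ has a unique coalgebra structure for which $\mu$ is a coaction.

\subsubsection{}
An object is \emph{rigid} if it has a left and a right dual. We call $\A$ \emph{rigidly generated} if it is cocomplete, its tensor product preserves colimits in each variable, and it is the closure under colimits of its rigid objects.

\begin{lma}\label{auto}
If $\A$ is rigidly generated, then every universal $\C$-morphism is strong.
\end{lma}

\begin{proof}
For rigid $V$, duality identifies \eqref{strong} with the same map for the pair $(I,W\ot V^*)$. Both sides of \eqref{strong} turn colimits in $V$ into limits.
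\end{proof}

\subsection{Cosmash products}

Let $\lambda:\id_\A\to\id_\A\ot L$ be a universal $\D$-morphism.

\begin{defn}
A $\C$-functor $\omega:\B\to\A$ \emph{decomposes} if there is a universal $\C$-morphism $\mu:\omega\to\omega\ot C$ and
\[
\partial:=(\lambda\omega\ot1_C)\mu:\omega\longrightarrow\omega\ot L\ot C
\]
is a universal $\D$-morphism.
\end{defn}

The morphism \eqref{f} is by definition the one that classifies $\partial$. Thus $\omega$ decomposes precisely when both of its coends exist and $f$ is invertible.

\subsubsection{}
Suppose that $\lambda$ is strong. For $V\in\A$ there is a unique morphism $\gamma_V:L\ot V\to V\ot L$ with
\begin{equation}\label{gamma}
\lambda_{M\ot V}=(1_M\ot\gamma_V)(\lambda_M\ot1_V)\qquad(M\in\A).
\end{equation}
By uniqueness $\gamma$ is natural, $\gamma_I=1$ and $\gamma_{V\ot W}=(1_V\ot\gamma_W)(\gamma_V\ot1_W)$. Such a half-braiding on a coend was introduced in the braided setting by Neuchl and Schauenburg \cite{NS}.

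Naturality of $\lambda$ gives
\begin{equation}\label{swap}
(\mu\ot1_L)\,\lambda\omega=(1\ot\gamma_C)\,\partial .
\end{equation}
Inserting this in $(\partial\ot1)\partial$ and using coassociativity of $\lambda$ and $\mu$, we get $(\partial\ot1)\partial=(1\ot\Delta)\partial$ for
\[
\Delta=(1_L\ot\gamma_C\ot1_C)(\Delta_L\ot\Delta_C).
\]
So if $\omega$ decomposes, then $\coend_\D(\omega)$ is the coalgebra $(L\ot C,\Delta,\varepsilon\ot\varepsilon)$. We denote it by $L\,\#^c\,C$.

\subsubsection{}\label{bialg}
For a bialgebra $H$ in a braided category and a comodule $(V,\rho_V)$, the usual cosmash product is formed with
\begin{equation}\label{tau}
\tau_V=(1_V\ot m)(\sigma_{H,V}\ot1_H)(1_H\ot\rho_V):H\ot V\longrightarrow V\ot H.
\end{equation}
In \cite{Pa} the category $\A$ is braided, $L$ is a bialgebra and $\lambda_{M\ot V}$ is the tensor product coaction. Then $\tau_V$ satisfies \eqref{gamma}. Hence $\gamma=\tau$, and our cosmash product agrees with the one used there.

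\begin{lma}\label{inv}
\begin{enumerate}
\item If $\A$ is rigidly generated, then $\gamma$ is invertible.
\item If $H$ has an invertible antipode $\mathsf S$, then $\tau_V$ is invertible.
\end{enumerate}
\end{lma}

\begin{proof}
(1) The source and target of $\gamma_V$ preserve colimits in $V$, so we may take $V$ rigid. Let $e:V\ot V'\to I$ and $d:I\to V'\ot V$ be a duality. Naturality of $\gamma$ with respect to $d$ and $e$ and the duality identities show that
$(e\ot1_{L\ot V})(1_V\ot\gamma_{V'}\ot1_V)(1_{V\ot L}\ot d)$
is inverse to $\gamma_V$.

(2) Put $m'=m\sigma_{H,H}^{-1}$. Then $\tau_V=(1\ot m')(\rho_V\ot1)\sigma_{H,V}$. The multiplication $m'$ is associative. The identity $\mathsf Sm=m\sigma(\mathsf S\ot\mathsf S)$ shows that $\mathsf S^{-1}$ is convolution inverse to $\id_H$ with respect to $m'$. So $(1\ot m')(\rho_V\ot1)$ has the inverse $(1\ot m'(\mathsf S^{-1}\ot1))(\rho_V\ot1)$.
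\end{proof}

\section{Decomposition theorems}

\subsection{Change of the control category}

\begin{prop}\label{nat}
Suppose that the $\D$-morphisms $\lambda$ and $\lambda J:J\to J\ot L$ are strong and that $\gamma$ is invertible. Then for all $\C$-functors $\omega,\omega':\B\to\A$ the map
\[
\Phi:\Nat_\C(\omega\ot L,\omega')\longrightarrow\Nat_\D(\omega,\omega'),\qquad\psi\longmapsto\psi\circ\lambda\omega,
\]
is bijective. Every $\omega$ with a strong $\C$-morphism $\mu:\omega\to\omega\ot C$ decomposes.
\end{prop}

\begin{proof}
By \eqref{gamma} and the hypotheses, $g\mapsto\big((1_X\ot g)\lambda_{X\ot V}\big)_{X\in\C}$ is a bijection from $\A(V\ot L,W)$ to $\Nat_\D(J\ot V,J\ot W)$. Let $\varphi\in\Nat_\D(\omega,\omega')$. For each $P\in\B$ there is therefore a unique $\psi_P:\omega(P)\ot L\to\omega'(P)$ with
\begin{equation}\label{psi}
\varphi_{X\ot P}=(1_X\ot\psi_P)\lambda_{X\ot\omega(P)}\qquad(X\in\C).
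\end{equation}
For $h:P\to P'$, the morphisms $\omega'(h)\psi_P$ and $\psi_{P'}(\omega(h)\ot1)$ both correspond to the family $\varphi_{X\ot P'}(1_X\ot\omega(h))$. So $\psi$ is natural. For $Y\in\C$, the morphisms $\psi_{Y\ot P}$ and $1_Y\ot\psi_P$ both correspond to $\varphi_{X\ot Y\ot P}$. So $\psi$ is a $\C$-morphism. Taking $X=I$ gives $\Phi(\psi)=\varphi$. Conversely, every preimage of $\varphi$ satisfies \eqref{psi}, so $\Phi$ is bijective.

If $\mu$ is strong, we obtain
\[
\A(C\ot L,W)\cong\Nat_\C(\omega\ot L,\omega\ot W)\cong\Nat_\D(\omega,\omega\ot W)
\]
with universal element $(\mu\ot1_L)\lambda\omega$. By \eqref{swap}, $\partial$ is universal as well.
\end{proof}

\begin{thm}\label{decomp}
Let $\A$ be rigidly generated, let $\D\to\C\to\A$ be arbitrary monoidal functors, and suppose that $L=\coend_\D(\id_\A)$ exists. The following are equivalent.
\begin{enumerate}
\item $\lambda J$ is universal, so that $\coend_\D(J)=L$.
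\item $\Phi$ is bijective for all $\C$-functors $\omega,\omega':\B\to\A$.
\item For every $\C$-functor $\omega:\B\to\A$, if one of $\coend_\C(\omega)$ and $\coend_\D(\omega)$ exists, then both exist and
\[
f:\coend_\D(\omega)\longrightarrow L\,\#^c\,\coend_\C(\omega)
\]
is an isomorphism of coalgebras.
\end{enumerate}
In particular, all three hold if $J=\id_\A$.
\end{thm}

\begin{proof}
By Lemmas \ref{auto} and \ref{inv}, universal morphisms are strong and $\gamma$ is invertible. So Proposition \ref{nat} gives (1)$\Rightarrow$(2).

Assume (2). If $\coend_\C(\omega)$ exists, the last paragraph of the preceding proof applies. Suppose that $\coend_\D(\omega)$ exists. Since $\varepsilon\lambda_I=1_I$, the functor $\Nat_\C(\omega,\omega\ot-)$ is a retract of
\[
\Nat_\C(\omega\ot L,\omega\ot-)\cong\Nat_\D(\omega,\omega\ot-).
\]
Idempotents split in $\A$, so this retract is representable. This proves (3).

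Finally $\Nat_\C(J,J\ot W)=\A(I,W)$, so $\coend_\C(J)=I$. Hence (1) is the case $\omega=J$ of (3).
\end{proof}

\subsection{Applications}

In this subsection $\C=\A$.

\begin{lma}\label{forget}
If $\lambda$ is strong, then the forgetful functor $\omega:\A^C\to\A$ decomposes for every coalgebra $C$ in $\A$. The converse holds if $\A$ and its tensor product are additive.
\end{lma}

\begin{proof}
Let $\mu$ be the coaction of $C$. The formulas
\[
\chi_X=(1_X\ot\varepsilon\ot1_W)\varphi_{X\ot C},\qquad\varphi_P=\chi_{\omega(P)}\mu_P
\]
define inverse bijections between $\Nat_\D(\omega,\omega\ot W)$ and $\Nat_\D(\id\ot C,\id\ot W)$. With $\A$ in place of $\D$ they show that $\mu$ is a universal $\A$-morphism. In general they match $(1\ot g)\partial$ with $(1\ot g)(\lambda\ot1_C)$. So $\omega$ decomposes if and only if the maps \eqref{strong} for $\lambda$ are bijective at $V=C$. In the additive case every $V$ is a direct summand of the coalgebra $I\oplus V$ in which $V$ is primitive.
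\end{proof}

The next statement and Lemma \ref{forget} contain \cite[Theorem 5.6]{Pa}. We require neither colimits in $\D$ nor a coquasitriangular structure on $H$.

\begin{thm}\label{DH}
Let $H$ be a Hopf algebra in a braided category $\D$ and let $\A=\C=\D^H$. Then $L=H$ with the coadjoint coaction, $\lambda$ is strong, and $\gamma$ is given by \eqref{tau} in $\D$. If the antipode is invertible, then $\Phi$ is always bijective, and
\[
\coend_\D(\omega)\cong H\,\#^c\,C
\]
for every $\C$-functor $\omega$ with a strong $\C$-morphism $\omega\to\omega\ot C$.
\end{thm}

\begin{proof}
Let $L$ be $H$ with the coadjoint coaction. The coactions $\lambda_X=\rho_X:X\to X\ot L$ are colinear and form a $\D$-morphism \cite[Theorem 4.1]{Pa}. Let $\varphi\in\Nat_\D(\id\ot V,\id\ot W)$. Put $g=(\varepsilon\ot1)\varphi_H$, where $H$ is the regular comodule. Naturality for $\rho_X:X\to X_{\rm triv}\ot H$ gives $\varphi_X=(1\ot g)(\rho_X\ot1)$, and $g$ is the only morphism of $\D$ with this property.

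We must show that $g:L\ot V\to W$ is colinear. The convolution monoid $\D(H,H)$ acts on $\D(H\ot V,W\ot H)$ by
\[
a\star h=(1_W\ot m)(\sigma_{H,W}\ot1_H)(a\ot h)(\Delta\ot1_V).
\]
Put $h_1=\rho_Wg$ and $h_2=(g\ot1)\rho_{L\ot V}$. Then
\begin{align*}
\rho_{X\ot W}\,\varphi_X&=(1_X\ot(\id\star h_1))(\rho_X\ot1),\\
(\varphi_X\ot1)\rho_{X\ot V}&=(1_X\ot(\id\star h_2))(\rho_X\ot1),
\end{align*}
where the second line uses colinearity of $\lambda_X\ot1_V$. The left sides agree, so $\id\star h_1=\id\star h_2$. Acting with the antipode gives $h_1=h_2$. Thus $\lambda$ is strong. Since $\tau$ satisfies \eqref{gamma}, we have $\gamma=\tau$. Lemma \ref{inv}(2) and Proposition \ref{nat} give the rest.
\end{proof}

\begin{cor}\label{field}
Let $H$ be a Hopf algebra over $k$ with bijective antipode, and let $\C=\M^H$ be its category of comodules. For every $\C$-functor $\omega:\B\to\M^H$ for which one of the two coends exists, both exist and
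\[
\coend(\omega)\cong H\,\#^c\,\coend_\C(\omega).
\]
\end{cor}

\begin{proof}
The finite-dimensional comodules are rigid and generate $\M^H$. Every natural transformation $\id\to\id\ot W$ is compatible with direct sums and so is a $\Vect$-morphism. Hence $\coend(\id)=H$ by Theorem \ref{DH}. Now apply Theorem \ref{decomp}.
\end{proof}

\section{Rigidity of the base category}

Let $\A_0$ be a small $k$-linear abelian category which is \emph{locally finite}: its objects have finite length and its morphism spaces have finite dimension. Assume that $\A_0$ is braided monoidal, that $\ot$ is bilinear and right exact, and that $I$ is simple with endomorphism ring $k$. We take
\[
\A=\Ind\A_0,\qquad\C=\A_0,\qquad\D=\{I\}.
\]
Then $\A$ has enough injectives, and $-\ot X$ has a right adjoint $[X,-]$. Transformations $J\ot V\to J\ot W$ extend uniquely to $\id_\A\ot V\to\id_\A\ot W$. So $\lambda$ is universal, or strong, exactly when $\lambda J$ is.

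In 4.1 and 4.2 we assume that $\A_0$ has enough projectives, and we fix a projective cover $\pi:Q\to I$.

\subsection{Approximate duals}

\subsubsection{}\label{theta}
We first attach a natural transformation to each projective $P\in\A_0$. The contravariant functor $X\mapsto\A(P,X)^*$ on $\A_0$ is exact. Hence there is $E\in\A$ with
\[
\A(X,E)\cong\A(P,X)^*\qquad(X\in\A_0).
\]
In a finite category $E$ is the image of $P$ under the Nakayama functor, cf.\ \cite{FSS}. Choose dual bases $a_i:P\to X$ and $b_i:X\to E$ and put
\[
\theta^P_X=\sum_i\sigma_{E,X}(b_i\ot a_i):X\ot P\longrightarrow X\ot E.
\]
Let $h:X\to X'$ be a morphism, and let $a_j'$, $b_j'$ be dual bases for $X'$. Then $\sum_jb'_jh\ot_k a'_j=\sum_ib_i\ot_k ha_i$. So $\theta^P$ is natural in $X$. If $\lambda$ is strong, there is a morphism $g_P:L\ot P\to E$ with
\begin{equation}\label{g}
\theta^P_X=(1_X\ot g_P)(\lambda_X\ot1_P).
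\end{equation}
This expresses a crossing of two strands without using the braiding. We use it to obtain an approximate duality identity.

\begin{lma}\label{zigzag}
Suppose that $\ot$ is exact and $\lambda$ is strong. Let $S$ be simple with projective cover $P$, and suppose that $\A(Q,Y\ot S)\ne0$ for some $Y\in\A_0$. Then there are an epimorphism $a:P\to S$, a monomorphism $\eta:I\to G$, and morphisms $d:Q\to S\ot T$ and $e:T\ot P\to G$ in $\A$ such that
\begin{equation}\label{zz}
(1_S\ot e)(d\ot1_P)=(1_S\ot\eta)(\pi\ot a).
\end{equation}
\end{lma}

\begin{proof}
Take $0\ne u:Q\to Y\ot S$, and let $a_i:P\to S$ and $b_i:S\to E$ be dual bases. Each $b_i$ is a monomorphism, so $u_i=(1_Y\ot b_i)u$ is nonzero. The sum of the images of the $u_i$ is a nonzero quotient of a finite sum of copies of $Q$. It therefore has a nonzero morphism to $I$. Embed $I$ in an injective object by $\eta:I\to G$, and extend the composite to $v:Y\ot E\to G$. Since $\A(Q,I)=k\pi$, we have $vu_i=c_i\eta\pi$ with scalars $c_i$ that are not all zero. Then $a=\sum c_ia_i$ is nonzero, hence an epimorphism. Put
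\[
T=Y\ot L,\qquad d=(\sigma_{Y,S}\ot1_L)(1_Y\ot\lambda_S)u,\qquad e=v(1_Y\ot g_P).
\]
By \eqref{g}, the hexagon identity and naturality of $\sigma$,
\begin{align*}
(1_S\ot e)(d\ot1_P)&=(1_S\ot v)(\sigma_{Y,S}\ot1_E)(1_Y\ot\theta^P_S)(u\ot1_P)\\
&=\sum_i(1_S\ot v)\,\sigma_{Y\ot E,S}\,(u_i\ot a_i)\\
&=\sigma_{G,S}(\eta\pi\ot a)=(1_S\ot\eta)(\pi\ot a).\qedhere
\end{align*}
\end{proof}

\begin{lma}\label{rigid}
Suppose that $\ot$ is exact and that every simple object $S$ admits data as in Lemma \ref{zigzag} satisfying \eqref{zz}. Then $\A_0$ is rigid.
\end{lma}

\begin{proof}
Fix $M\in\A$. For $X\in\A_0$ and $N\in\A$ consider the canonical morphism
\[
\kappa_{X,N}:M\ot[X,N]\longrightarrow[X,M\ot N].
\]
Both sides are left exact in $N$ and, as contravariant functors, in $X$. We show that $\kappa$ is invertible.

\emph{Step 1: two morphisms vanish.} For simple $S$ put
\[
\alpha_N=(\mathrm{ev}\ot1_T)(1\ot d):[S,N]\ot Q\longrightarrow N\ot T,
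\]
and let $\beta_N:N\ot T\to[P,N\ot G]$ be adjoint to $1_N\ot e$. By \eqref{zz} we have $\beta_N\alpha_N=[a,1_N\ot\eta](1\ot\pi)$. The definitions also give
\[
\alpha_{M\ot N}(\kappa_{S,N}\ot1_Q)=1_M\ot\alpha_N,\qquad
\kappa_{P,N\ot G}(1_M\ot\beta_N)=\beta_{M\ot N}.
\]
In the category of arrows, consider the composite
\[
\kappa_{S,N}\ot1_Q\longrightarrow\kappa_{S,N}\longrightarrow\kappa_{P,N\ot G}
\]
induced by $\pi$, $a$ and $\eta$. The three identities show that it factors through the identity arrow of $M\ot N\ot T$. So it is zero on kernels and on cokernels. Since $\ot$ is exact, its first factor is an epimorphism on kernels and on cokernels. Hence both morphisms
\begin{equation}\label{zero}
\ker\kappa_{S,N}\to\ker\kappa_{P,N\ot G},\qquad
\coker\kappa_{S,N}\to\coker\kappa_{P,N\ot G}
\end{equation}
are zero.

\emph{Step 2: kernels.} The first morphism in \eqref{zero} is a monomorphism by left exactness. So $\kappa_{S,N}$ is a monomorphism for all simple $S$ and all $N$. Induction on the length of $X$ shows that every $\kappa_{X,N}$ is a monomorphism.

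\emph{Step 3: cokernels.} Consider a morphism from an exact sequence $0\to A\to A'\to A''$ to an exact sequence $0\to B\to B'\to B''$. If $A''\to B''$ is a monomorphism, a diagram chase shows that $\coker(A\to B)\to\coker(A'\to B')$ is a monomorphism. By Step 2 this applies to $\kappa$ and the sequences
\[
\ker a\to P\to S\to0,\qquad0\to N\to N\ot G\to N\ot\coker\eta.
\]
So the second morphism in \eqref{zero} is a composite of two monomorphisms. Thus $\kappa_{S,N}$ is invertible.

The object $M$ was arbitrary. In a closed category, invertibility of $X\ot[X,I]\to[X,X]$ makes $[X,I]$ a dual of $X$, the coevaluation being the preimage of the identity. Conversely, if $X$ has a dual, then all $\kappa_{X,N}$ are invertible. In particular every simple object has a dual.

\emph{Step 4: extensions.} Let $0\to X'\to X\to X''\to0$ be exact, where $X'$ and $X''$ have duals. The sequence
\[
0\to[X'',N]\to[X,N]\to[X',N]\to0
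\]
is exact for injective $N$, because $\A(Z\ot-,N)$ is then exact for every $Z$. For general $N$ apply this to an injective resolution. The functor $[X'',-]\cong-\ot X''^*$ is exact, so the long exact sequence gives the same conclusion. By the five lemma $\kappa_{X,N}$ is invertible.

By induction every $X\in\A_0$ has a dual $X^*$. It lies in $\A_0$, because $\A(X^*,-)\cong\A(I,X\ot-)$ preserves filtered colimits. The braiding makes it a dual on the other side as well.
\end{proof}

\subsection{The characterization}

For $U\in\A_0$ let $\omega_U=J\ot U:\A_0\to\A$. Evaluation at $I$ gives $\Nat_\C(\omega_U,\omega_U\ot W)=\A(U,U\ot W)$.

\begin{thm}\label{main}
Let $\A_0$ be a locally finite $k$-linear abelian braided monoidal category with right exact tensor product and enough projectives, whose unit is simple with endomorphism ring $k$. The following are equivalent.
\begin{enumerate}
\item $\A_0$ is rigid.
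\item $L=\coend(\id_\A)$ exists, and every $\A_0$-functor $\omega:\B\to\A_0\subseteq\A$ with $\B$ small decomposes.
\item $L$ exists, and $\omega_U$ decomposes for every $U\in\A_0$.
\item The tensor product is exact, $L$ exists, $\lambda$ is strong, and $\gamma_V$ is an epimorphism for every $V\in\A_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Then $\ot$ is exact and $\A$ is rigidly generated. For small $\B$ the object $\coend(\omega)=\int^{P}\omega(P)^*\ot\omega(P)$ exists. The case $\omega=J$ gives $L$. So Theorem \ref{decomp} yields (2), and Lemmas \ref{auto} and \ref{inv} yield (4). Clearly (2) implies (3).

Assume (3), and let $U=U_1\oplus U_2$. The functor $\A(U,U\ot-)$ is the direct sum of the four functors $\A(U_j,U_i\ot-)$. Each of them is therefore representable, say by $\mu_{ij}:U_j\to U_i\ot C_{ij}$. By naturality of $\lambda$, the bijection induced by $\partial$ is a direct sum of four maps. In particular
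\begin{equation}\label{block}
\begin{gathered}
\A(L\ot C_{12},W)\longrightarrow\Nat(J\ot U_2,\,J\ot U_1\ot W),\\
g\longmapsto\big((1\ot g)(\lambda_{X\ot U_1}\ot1)(1_X\ot\mu_{12})\big)_X
\end{gathered}
\end{equation}
is bijective. Since $\A(U_2,U_1\ot-)$ is left exact for all $U_1$ and $U_2$, the tensor product is exact. For $U_1=I$ we have $C_{12}=U_2$, and \eqref{block} is the map \eqref{strong} for $\lambda$ and $V=U_2$. Passing to colimits in $V$, we see that $\lambda$ is strong.

Thus under either (3) or (4), $\ot$ is exact and $\lambda$ is strong. By Lemmas \ref{zigzag} and \ref{rigid} it remains to exclude a simple object $S$ with $\A(Q,Y\ot S)=0$ for all $Y\in\A_0$. For such an $S$, the construction in \ref{theta} gives
\[
\theta^Q_{Y\ot S}=0\quad(Y\in\A_0),\qquad\theta^Q_I=b\pi,
\]
where $b:I\to E$ is a monomorphism. Now $1_S\ot b\pi$ has image $S$, and $b\pi$ factors through $g_Q$ by \eqref{g}. Hence
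\begin{equation}\label{nonzero}
1_S\ot g_Q\ne0.
\end{equation}

In case (3) take $U_1=S$ and $U_2=S\ot Q$. There is $q:C_{12}\to Q$ with $(1_S\ot q)\mu_{12}=1_{S\ot Q}$. Since $1_S\ot\pi\ne0$, we have $\pi q\ne0$. As $\pi$ is a projective cover of a simple object, $q$ is an epimorphism. The map \eqref{block} sends $g_Q(1_L\ot q)$ to the family $\theta^Q_{X\ot S}=0$. So $g_Q=0$, contrary to \eqref{nonzero}.

In case (4), equations \eqref{gamma} and \eqref{g} give
\[
0=\theta^Q_{Y\ot S}=\big(1_Y\ot(1_S\ot g_Q)(\gamma_S\ot1_Q)\big)(\lambda_Y\ot1_{S\ot Q})
\]
for all $Y$. Since $\lambda$ is strong, $(1_S\ot g_Q)(\gamma_S\ot1_Q)=0$. As $\gamma_S$ is an epimorphism, this again contradicts \eqref{nonzero}.
\end{proof}

If $\lambda$ is strong, then $L$ is a bialgebra in $\A$ and $\lambda_{M\ot V}$ is the tensor product coaction \cite[Section 3]{Sch}. Majid and Lyubashenko obtain an antipode from rigidity. We can now reverse this implication.

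\begin{cor}\label{converse}
Let $\A_0$ be as in Theorem \ref{main}, with exact tensor product and strong $\lambda$. If the bialgebra $L$ has an invertible antipode, then $\A_0$ is rigid.
\end{cor}

\begin{proof}
By \ref{bialg} and Lemma \ref{inv}(2), condition (4) holds.
\end{proof}

\begin{cor}\label{antipode}
Let $H$ be a coquasitriangular bialgebra whose category $\A_0$ of finite-dimensional comodules has enough projectives. Then condition (2) of Theorem \ref{main} holds if and only if $H$ is a Hopf algebra.
\end{cor}

\begin{proof}
The braided category $\A_0$ is rigid if and only if $H$ has an antipode \cite{Ul}.
\end{proof}

The hypothesis on projectives holds whenever $H$ is a direct sum of finite-dimensional subcoalgebras. This covers the finite-dimensional bialgebras, the cosemisimple ones, and the quantum matrix bialgebras attached to invertible solutions of the Yang--Baxter equation.

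\subsection{Finite-dimensional bialgebras}

Forgetful functors do not detect rigidity in general. For $\mathbb N$-graded spaces we have $\Nat(\id\ot V,\id\ot W)=\prod_{n\ge0}\A(V,W)$. So $\lambda$ is strong, and all forgetful functors decompose by Lemma \ref{forget}. In finite dimension this cannot happen without an antipode.

\begin{thm}\label{finite}
Let $H$ be a finite-dimensional coquasitriangular bialgebra, and take $\A=\C=\M^H$. Then $H$ is a Hopf algebra if and only if $L$ exists and the forgetful functor $\A^C\to\A$ decomposes for every $H$-comodule coalgebra $C$.
\end{thm}

\begin{proof}
One direction is Pareigis's theorem. For the other, $\lambda$ is strong by Lemma \ref{forget}. We regard comodules as left modules over $B=H^*$ and omit summation signs in Sweedler notation. Write the coquasitriangular form as $r=R'\ot R''\in B\ot B$, so that $\sigma(x\ot y)=R''y\ot R'x$. Put
\[
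\can_X:X\ot H\longrightarrow X\ot H,\qquad x\ot h\longmapsto x_{(0)}\ot x_{(1)}h.
\]
We must show that $\can_H$ is bijective.

A transformation $\id\ot V\to\id\ot W$ is the same as a $B$-bimodule map $B\ot V\to B\ot W$. Hence $L^*\cong\Nat(\id,\id\ot H)$ is finite-dimensional. Using presentations by copies of $B$ and copresentations by copies of $H$, we see that bijectivity of \eqref{strong} need only be tested for $V=B$ and $W=H$. This condition is preserved by field extensions. So we may assume that $k$ is algebraically closed.

\emph{Step 1: the map $p\mapsto R''pR'$ is bijective on $B$.} The map $\ell:H^{\rm op}\to B$, $h\mapsto r(-\ot h)$, is a bialgebra morphism. Its convolution inverse is a convolution polynomial in $\ell$, by finite dimensionality. The same polynomial in the identity is an antipode $\mathsf S$ of $\ell(H)$. It is bijective by \cite{LS}. Define $\tilde r=\tilde R'\ot\tilde R''$ by $\tilde r(-\ot h)=\mathsf S^{-1}\ell(h)$. The identity $\ell(h_{(2)})\,\mathsf S^{-1}\ell(h_{(1)})=\varepsilon(h)1$ says that $R'\tilde R'\ot\tilde R''R''=1\ot1$. So $p\mapsto\tilde R''p\tilde R'$ is a left inverse.

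\emph{Step 2: the image of $\can$.} For $P=B$ in \ref{theta} we have $E=H$. Dual bases $x_i$, $\xi_i$ of $X$ and $X^*$ give $a_i(p)=px_i$ and $b_i(x)=\xi_i(x_{(0)})x_{(1)}$. Therefore
\[
(1\ot\varepsilon)\theta^B_X(x\ot p)=R''pR'x.
\]
By Step 1 and \eqref{g}, for every $b\in B$ there is $\phi\in L^*$ with $bx=(1\ot\phi)\lambda_X(x)$. Write $\lambda_X(x)=x'\ot x''$. Colinearity of $\lambda_X$ gives
\[
bx_{(0)}\ot x_{(1)}=\can_X\big(x'\ot\phi(x''_{(0)})x''_{(1)}\big).
\]
For simple $S$ the algebra $B$ maps onto $\mathrm{End}_k(S)$. So the image of $\can_S$ contains $S\ot C_S$, where $C_S$ is the coefficient coalgebra of $S$.

\emph{Step 3: a minimal ideal.} Let $K$ be minimal among the nonzero ideals of $H$ that are subcoalgebras. The isomorphic comodules $H\ot S$ and $S\ot H$ have the same coefficients, so $HC_S=C_SH$. Thus $C_SK$ is an ideal and a subcoalgebra. It is nonzero, since $\varepsilon$ vanishes on neither factor. Hence $C_SK=K$. As $\can$ is right $H$-linear, Step 2 gives $\can_S(S\ot K)=S\ot K$. By induction on the length, $\can_X$ is bijective on $X\ot K$ for every finite-dimensional $X$.

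Equivalently, the coefficient matrix $t_X$ acts bijectively on columns with entries in $K$. So some polynomial in $t_X$ without constant term acts as the identity. For $X=K$ its entries lie in $K$, and a diagonal entry is a left unit of $K$. The braiding makes $\M^{H^{\rm op}}$ monoidally equivalent to $\M^H$, so the same argument applies to $H^{\rm op}$ and gives a right unit. Thus $K$ has a unit $z$, and $t_Xz$ is an invertible matrix over the finite-dimensional algebra $K$. Consequently $t_X$ also acts bijectively from the right on rows with entries in $K$.

Let $Z=K^*=B/K^\perp$. The transpose of this right action is the $B$-linear map
\[
Z\ot X_{\rm triv}\longrightarrow Z\ot X,\qquad\bar b\ot x\longmapsto\bar b_{(1)}\ot b_{(2)}x .
\]
So $X\ot Z\cong X_{\rm triv}\ot Z$ naturally in $X$. By the Yoneda lemma and the strength of $\lambda$,
\begin{equation}\label{count}
\A(Z,B\ot W)\cong\Nat(\id\ot Z,\id\ot W)\cong\A(L\ot Z,W)\cong\A(Z,W)^{\dim L}.
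\end{equation}

\emph{Step 4: $K=H$.} The space $\A(Z,W)$ is the largest subcomodule of $W$ with coefficients in $K$. Suppose that $1\notin K$. Then $\A(Z,k)=0$, and \eqref{count} gives $\A(Z,B^{\ot n})=0$ for all $n$.

Let $s(X)$ be the total dimension of the composition factors of $X$ that are not $K$-comodules. Since $K$ is an ideal, $s(X\ot Y)\le s(X)s(Y)$. With $\delta=\dim H$ we have $s(B)\le\delta-1$, because $B$ has the quotient $Z$. No simple subobject of $B^{\ot n}$ is a $K$-comodule, so its socle has dimension at most $(\delta-1)^n$. A comodule embeds in the cofree comodule on its socle. Hence $\delta^n\le\delta(\delta-1)^n$ for all $n$, which is impossible. So $K=H$, and $\can_H$ is bijective by Step 3.
\end{proof}

\section{Appendix on a bialgebra without hidden symmetries}

Vector spaces have no hidden symmetries \cite[Theorem 6.4]{Pa}. By Theorem \ref{DH} no Hopf algebra other than $k$ shares this property. Among bialgebras there are further examples, so the hypothesis on projectives cannot be removed from Theorem \ref{main} and its corollaries.

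\begin{thm}\label{none}
Over every field there is a commutative bialgebra $H$ without antipode with the following properties. Let $\A=\M^H$, and let $\C=\A_0$ consist of the finite-dimensional comodules.
\begin{enumerate}
\item The identity $\lambda:\id_\A\to\id_\A\ot k$ is strong. Every natural transformation between $\C$-functors into $\A$ is a $\C$-morphism.
\item Every $\C$-functor $\omega:\B\to\A_0$ with $\B$ small decomposes.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N=\{1,a,b\}$ be the monoid with $xy=x$ for $x\ne1$. Define iterated wreath products by $M_0=\{1\}$ and
\[
M_{i+1}=M_i\times N^{M_i},\qquad(m,n)(m',n')=(mm',n^{m'}n'),\qquad n^{m}(y)=n(my).
\]
The projections $M_{i+1}\to M_i$ are split homomorphisms. Let $M=\varprojlim M_i$ and let $H=\bigcup k^{M_i}$ be the union of the function bialgebras. A finite-dimensional comodule is a representation of some $M_i$, and colinear maps are $M$-linear maps. The elements of $M$ are characters of $H$, and some of them act non-invertibly on $kM_1$. So $H$ has no antipode.

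(1) Let $\varphi:\id\ot V\to\id\ot W$ be natural, and let $v\in V$ and $x\in X$. Choose $i$ such that $v$ and $x$ lie in representations of $M_i$. The monoid $M_{i+1}$ acts on $\Omega=M_i\times\{a,b\}$ by $(m,n)(y,c)=(my,n(y)c)$. Write
\[
\varphi_{k\Omega}\big((1,a)\ot v\big)=\sum_{y,c}(y,c)\ot w_{y,c}.
\]
Let $n:M_i\to\{a,b\}$ satisfy $n(1)=a$. Any lift of $(1,n)$ to $M$ fixes $(1,a)\ot v$, and so it fixes this sum. It also maps $k\Omega$ into the span of the elements $(y,n(y))$. Hence $w_{y,c}=0$ unless $c=n(y)$. Varying $n$, we find $w_{y,c}=0$ for all $y\ne1$.

Projection along $\Omega\to M_i$ gives $\varphi_{kM_i}(1\ot v)=1\ot w$ for some $w$. Naturality for the maps $kM_i\to X$, $m\mapsto mx$, and $kM_i\to k$, $m\mapsto1$, gives
\[
\varphi_X(x\ot v)=x\ot w=x\ot\varphi_k(v).
\]
So $\lambda$ is strong with $L=k$ and $\gamma=\id$. Proposition \ref{nat} gives the second assertion.

(2) By (1) it suffices to show that $\coend(\omega)$ exists. The functor $\Nat(\omega,\omega\ot-)$ is a small limit of functors $\A(Y,X\ot-)$ with $X,Y\in\A_0$. As $\A$ is cocomplete, it is enough to represent these.

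Let $X$ and $Y$ be representations of $M_i$. A morphism $h:Y\to X\ot W$ lands in $X\ot W'$ for some representation $W'\subseteq W$ of some $M_j$. Suppose that $j>i$, and let $W''\subseteq W'$ consist of the vectors fixed by all $(1,n)\in M_j$. These elements act trivially on $X$ and $Y$, so $h$ lands in $X\ot W''$. The relations
\[
(m,n)=(m,1)(1,n),\qquad(1,n)(m,1)=(m,1)(1,n^m)
\]
show that $W''$ is a subrepresentation on which the action factors through $M_{j-1}$. By descending induction, $h$ lands in $X\ot W_i$, where $W_i$ is the largest representation of $M_i$ contained in $W$.

On $kM_i$-modules the functor $X\ot-$ preserves limits and so has a left adjoint $F$. Then
\[
\A(Y,X\ot W)=\A(Y,X\ot W_i)\cong\A(FY,W_i)=\A(FY,W),
\]
as required.
\end{proof}

This bialgebra is not finitely generated. We do not know whether finite generation can replace the existence of projectives in Corollary \ref{antipode}.

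\end{document}
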